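\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\qut}{Qut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1: #2}\ }

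\title{Finite simple groups as quantum symmetries of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberson and Schmidt realized duals of binary solution groups as quantum automorphism groups of colored graphs, and so found a graph with quantum symmetry and finite quantum automorphism group. We show that the dual of a group is the quantum automorphism group of a graph if and only if the group is a solution group over some $\Z_d$. Our main result determines, up to finitely many groups, which non-abelian finite simple groups have a perfect central extension that is a binary solution group: all of them except $\PSL_2(2^k)$, $\PSL_3(2^k)$, $\PSU_3(2^k)$ and $\Sz(2^k)$. Each such extension gives an asymmetric graph with quantum symmetry and finite quantum automorphism group. For $n\ge5$, the dual of $A_n$ is the quantum automorphism group of a graph exactly when $n\geq 8$.
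\end{abstract}

\section{Introduction}

Cleve, Liu and Slofstra \cite{CLS} attached a solution group to every binary linear system, in order to describe the perfect quantum strategies of games such as Mermin's magic square \cite{Mer}. Roberson and Schmidt \cite{RS} proved that the dual of a homogeneous binary solution group is the quantum automorphism group of a colored graph. From the system of $K_{3,4}$ they obtained the first graph whose quantum automorphism group is finite and not classical.

Van Dobben de Bruyn, Roberson and Schmidt \cite{DRS} removed the colors for all binary systems. They also built systems from the involutions of the alternating groups and showed that their solution groups are perfect. The first few of these groups were identified by computation. One of them is $A_8$, and this simple solution group is a key ingredient in the Adian--Rabin theorem of van Dobben de Bruyn and Slofstra \cite{DS}. On the other hand, Banica and McCarthy \cite{BM} showed that not every group dual comes from a graph, although every finite quantum group comes from a quantum graph \cite{BGMSW}.

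In this article we first extend the theorem of Roberson and Schmidt to every modulus and prove its converse (Theorem \ref{thm:duals}). We then ask which finite simple groups occur, and prove the following (Theorem \ref{thm:main}). Let $S$ be an alternating group of degree at least $8$, a simple group of Lie type of rank at least $3$, or a simple group of Lie type over a sufficiently large field. This covers all but finitely many non-abelian finite simple groups. Then $S$ has a perfect central extension $\Gamma$ that is a binary solution group if and only if $S$ is not one of
\begin{equation}\label{eq:four}
\PSL_2(2^k),\qquad \Sz(2^k),\qquad \PSL_3(2^k),\qquad \PSU_3(2^k).
\end{equation}
In the positive case $\widehat\Gamma$ is the quantum automorphism group of an uncolored graph. One cannot always take $\Gamma=S$.

For the first two families in \eqref{eq:four}, $\widehat S$ is not even a quantum subgroup of a finite quantum automorphism group of a graph. For the third family it is, by way of an odd modulus. We do not decide this last question for $\PSU_3(2^k)$, and we do not treat the sporadic groups or finitely many groups of rank at most $2$.

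Our linear systems are those of \cite[Definition 6.1]{DRS}, formed from suitable sets of involutions. The main tool is Lemma \ref{lem:clique}, which identifies the solution group once the relation $x_ax_bx_a=x_{aba}$ is known for the pairs in one generating set. No computer calculations are needed.

Section \ref{sec:pre} fixes notation, and Section \ref{sec:duals} characterizes the group duals that come from graphs. Section \ref{sec:inv} develops the tools for solution groups built from involutions. They are applied in characteristic two in Section \ref{sec:even} and in odd characteristic in Section \ref{sec:odd}. Section \ref{sec:main} contains the negative results and the main theorem.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and a colored graph may have colors on vertices and edges. A \emph{magic unitary} is a square matrix of projections whose rows and columns sum to $1$.

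\begin{definition}[\cite{Ban,RS}]
The \emph{quantum automorphism group} $\qut(G)$ of a colored graph $G$ is given by the universal $C^*$-algebra $C(\qut(G))$ generated by the entries of a magic unitary $u=(u_{vw})_{v,w\in V(G)}$ that commutes with the adjacency matrix of each edge color and has $u_{vw}=0$ for differently colored $v,w$. The comultiplication is $u_{vw}\mapsto\sum_t u_{vt}\otimes u_{tw}$. It is \emph{finite} if $C(\qut(G))$ is finite-dimensional.
\end{definition}

The \emph{dual} $\widehat\Gamma$ of a discrete group $\Gamma$ is $C^*(\Gamma)$ with the comultiplication $g\mapsto g\otimes g$. We write $\widehat\Gamma\subseteq\qut(G)$ if some surjective $*$-homomorphism $C(\qut(G))\to C^*(\Gamma)$ respects the comultiplications.

\begin{theorem}[{\cite[Theorem D]{DRS}}]\label{thm:decolor}
For every vertex-colored graph $G$ there is a connected uncolored graph $G'$ with $\qut(G')\cong\qut(G)$.
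\end{theorem}

\begin{definition}
Let $d\ge2$ and $M\in\Z_d^{m\times n}$. The (homogeneous) \emph{solution group} of $M$ over $\Z_d$ has generators $x_1,\dots,x_n$ and the following relations: $x_i^d=1$ for all $i$, and for each row $k$ the $x_i$ with $M_{ki}\ne0$ commute and satisfy $\prod_i x_i^{M_{ki}}=1$. It is \emph{binary} if $d=2$.
\end{definition}

\begin{definition}
For a finite family $\cA$ of finite abelian subgroups of a group $\Gamma$, put
\[
\Lambda(\cA)=\big\langle x_a,\ a\in\textstyle\bigcup\cA\ \big|\ x_ax_b=x_{ab}\text{ if $a,b$ lie in a common member of }\cA\big\rangle,
\]
and let $\pi:\Lambda(\cA)\to\Gamma$ be the homomorphism $x_a\mapsto a$.
\end{definition}

\begin{remark}\label{rem:colim}
These colimits are exactly the solution groups, as noted in \cite{DS}. Indeed, the relations of $\Lambda(\cA)$ are linear equations over $\Z_d$ whenever $a^d=1$ for all $a\in\bigcup\cA$. Conversely, in a solution group let $\cA$ consist of the subgroups generated by one variable or by the variables of one equation. Then $\pi$ is an isomorphism.
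\end{remark}

A \emph{cover} of a finite perfect group is a perfect central extension of it. Covers are finite by Schur's theorem, and covers of simple groups are called \emph{quasisimple}. The \emph{rank} of a group of Lie type is the rank of its $BN$-pair, and $U_\alpha$ denotes a root subgroup. By the Bruhat decomposition, any two long root elements can be conjugated simultaneously into groups $U_\alpha,U_\beta$ with $\alpha,\beta$ long. We refer to \cite{GLS} for commutator relations, involution centralizers and Schur multipliers, and to \cite{BHR} for the maximal subgroups of the groups of small rank, including Dickson's list for $\PSL_2(q)$.

\section{Graphs whose quantum automorphism group is a group dual}\label{sec:duals}

The first lemma builds on Bichon's description \cite{Bic} of group duals acting on finite sets.

\begin{lemma}\label{lem:closure}
Let $G$ be a colored graph with $\widehat\Gamma\subseteq\qut(G)$. Then $\Gamma$ is generated by a finite family $\cA$ of finite abelian subgroups such that the inclusion factors as $\widehat\Gamma\subseteq\widehat{\Lambda(\cA)}\subseteq\qut(G)$, the first inclusion being induced by $\pi$.
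\end{lemma}

\begin{proof}
An inclusion $\widehat\Gamma\subseteq\qut(G)$ is the same as a grading $\mathbb C^{V(G)}=\bigoplus_{g\in\Gamma}B_g$ of $*$-algebras whose support generates $\Gamma$ and whose components are invariant under the adjacency matrices and the projections onto the color classes.

The minimal projections of $B_1$ split $\mathbb C^{V(G)}$ into graded summands $\mathbb C^{V_k}$, in which only the constants have degree $1$. If $f\in\mathbb C^{V_k}$ is non-zero and homogeneous, then $f^*f$ is a non-zero constant, so $f$ is invertible. Hence the support $A_k$ of $\mathbb C^{V_k}$ is a finite subgroup of $\Gamma$. It is abelian because $\mathbb C^{V_k}$ is commutative.

Let $\cA=\{A_k\}$ and give $B_a$ the degree $x_a\in\Lambda(\cA)$. If $B_aB_b\ne0$, then $a,b$ lie in a common $A_k$, so $x_ax_b=x_{ab}$. We obtain a $\Lambda(\cA)$-grading with the same components, and this gives the factorization.
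\end{proof}

\begin{theorem}\label{thm:duals}
For a discrete group $\Gamma$ the following are equivalent:
\begin{enumerate}
\item $\widehat\Gamma\cong\qut(G)$ for a connected uncolored graph $G$;
\item $\widehat\Gamma\cong\qut(G)$ for a colored graph $G$;
\item $\Gamma$ is a solution group over $\Z_d$ for some $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Under (2), the map $\pi$ in Lemma \ref{lem:closure} is an isomorphism, which gives (3).

Assume (3) and write $\Gamma=\Lambda(\cA)$ as in Remark \ref{rem:colim}. We may close $\cA$ under intersections. For every $A\in\cA$ take the character group $\widehat A$ as a color class. Consider all translations $\widehat A\to\widehat A$ and all restrictions $\widehat A\to\widehat B$ for $B\subseteq A$ in $\cA$. For each such map $f:V\to W$, add two copies $V',V''$ of $V$ in two new colors, and add the paths $v,v',v'',f(v)$ for $v\in V$. Call the resulting vertex-colored graph $G$.

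The magic unitary of $\qut(G)$ has one diagonal block $u^V$ for each color class $V$. It commutes with the adjacency matrix if and only if, for every $f$, we have $u^{V'}=u^{V''}=u^V$ and $Fu^V=u^WF$, where $F$ is the matrix of $f$. The transposed equations follow from these, since the blocks are unitary.

For the translations, the equations say that $u^{\widehat A}_{\alpha\beta}=p^A_{\alpha\beta^{-1}}$ for projections $p^A_\delta$ with sum $1$. Such projections are the same as a unitary representation $\rho_A(a)=\sum_\delta\delta(a)p^A_\delta$ of $A$. For the restrictions, they say that $p^B_\gamma=\sum_{\delta|_B=\gamma}p^A_\delta$, that is, $\rho_B=\rho_A|_B$. Thus $x_a\mapsto\rho_A(a)$ is an isomorphism $C^*(\Lambda(\cA))\to C(\qut(G))$. The comultiplication sends $p^A_\delta$ to $\sum_{\delta'\delta''=\delta}p^A_{\delta'}\otimes p^A_{\delta''}$, hence $\rho_A(a)$ to $\rho_A(a)\otimes\rho_A(a)$. Theorem \ref{thm:decolor} now gives (1).
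\end{proof}

\begin{cor}\label{cor:mult}
If $\Gamma$ is finite quasisimple and $\widehat\Gamma\cong\qut(G)$, then $\Gamma$ is a solution group over $\Z_p$ for a prime $p$, and its Schur multiplier is a $p$-group.
\end{cor}

\begin{proof}
Write $\Gamma=\Lambda(\cA)$ and let the prime $p$ divide the order of a member of $\cA$. Then $x_a\mapsto x_a^p$ defines a non-injective endomorphism of $\Gamma$. A non-trivial image would map onto $\Gamma/Z(\Gamma)$ and so equal $\Gamma$. Hence the endomorphism is trivial, and $a^p=1$ for all $a\in\bigcup\cA$. In a central extension of $\Gamma$ with finite kernel of order prime to $p$, every $a\in\bigcup\cA$ has a unique lift of order dividing $p$. These lifts satisfy the relations of $\Lambda(\cA)$, so the extension splits.
\end{proof}

\section{Solution groups built from the involutions of a finite group}\label{sec:inv}

\begin{definition}
A subset $D$ of a finite group $K$ is \emph{closed} if it contains $1$, consists of elements of order at most $2$, is invariant under conjugation, and contains $ab$ whenever $a,b\in D$ commute. The \emph{closure} $[C]$ of a set $C$ of involutions is the smallest closed set containing it. For closed $D$ we define the binary solution group
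\[
\Lambda=\Lambda(K,D)=\gen{x_a,\ a\in D\mid x_ax_b=x_{ab}\text{ if }ab=ba}.
\]
\end{definition}

We work in the group $\Lambda\rtimes K$, where $gx_ag^{-1}=x_{gag^{-1}}$, and put $y_a=x_aa$.

\begin{definition}
Elements $a,b\in D$ are \emph{linked} if $x_ax_bx_a=x_{aba}$, or equivalently if $y_a$ commutes with $x_b$. A \emph{clique} is a set of pairwise linked elements. A conjugacy class $C$ of involutions is \emph{coherent} if it is a clique for $D=[C]$ and contains an odd number of pairwise commuting elements with product $1$.
\end{definition}

Commuting elements are linked. The $y_a$ satisfy the same defining relations as the $x_a$, so there is an automorphism of $\Lambda\rtimes K$ that fixes $K$ and exchanges $x_a$ with $y_a$. Hence being linked is symmetric. A homomorphism $K\to K'$ that maps $D$ into a closed set $D'$ induces a homomorphism $\Lambda(K,D)\to\Lambda(K',D')$, so it sends cliques to cliques. We use this for subgroups and automorphisms without further comment.

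\begin{lemma}\label{lem:clique}
Let $\cC\subseteq D$ be a clique, $H=\gen\cC$ and $X=\gen{x_c:c\in\cC}$. Let $\overline\cC$ be the closure of $\cC$ in $H$. Then $\overline\cC$ is a clique, and every $b\in D$ that is linked to all of $\cC$ is linked to all of $\overline\cC$. Moreover, $\pi:X\to H$ has central kernel.
\end{lemma}

\begin{proof}
The groups $X$ and $Y=\gen{y_c:c\in\cC}$ commute. So $c=x_cy_c$ acts by conjugation on $X$ as $x_c$ does, and on $Y$ as $y_c$ does. Hence $H$ normalizes $X$ and $Y$, and the set of $a\in D\cap H$ with $x_a\in X$ and $y_a\in Y$ is closed in $H$. It therefore contains $\overline\cC$, which proves the first two claims. Finally, every $\xi\in X$ acts on $X$ as $\pi(\xi)$ does.
\end{proof}

\begin{cor}\label{cor:cover}
If $K$ is quasisimple and $C$ is a coherent class, then $\Lambda(K,[C])$ is a cover of $K$.
\end{cor}

\begin{proof}
The class $C$ is not central, so it generates $K$, and the $x_c$ with $c\in C$ generate $\Lambda$. By Lemma \ref{lem:clique}, $\Lambda$ is a central extension of $K$. The $x_c$ are conjugate in $\Lambda$, so they have a common image in the abelianization. Its order divides $2$ and an odd number. Hence $\Lambda$ is perfect.
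\end{proof}

We need two sources of linked pairs. The first is the magic square \cite{Mer}; see also Okay's work \cite{Oka} on extraspecial groups.

\begin{lemma}\label{lem:square}
Let $a,b,c,d\in D$. If $\gen{a,b}$ and $\gen{c,d}$ are commuting dihedral groups of order $8$ with the same center $\gen z$, then $a$ is linked to $b$, and $c$ to $d$.
\end{lemma}

\begin{proof}
We have $z=d\cdot cdc\in D$. The element $ac$ commutes with $bd$, and $ad$ commutes with $bc$. So $x_{abcd}=x_ax_bx_cx_d$ and $x_{abdc}=x_ax_bx_dx_c$. Since $x_{abdc}=x_{abcd}x_z$, we get $x_cx_dx_c=x_dx_z=x_{cdc}$. The other claim follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:double}
Let $L\le K$ be perfect and generated by $D\cap L$. If $L$ commutes with $L'=\tau L\tau$ for some $\tau\in D$, then $D\cap L$ is a clique.
\end{lemma}

\begin{proof}
The groups $X=\gen{x_a:a\in D\cap L}$ and $X'=\gen{x_a:a\in D\cap L'}$ commute. For $g\in L$ and $a\in D\cap L$ put $\tau_g=g\tau g^{-1}$ and $a^*=\tau_ga\tau_g\in L'$. Then $aa^*$ commutes with $\tau_g$ and $aa^*\tau_g=\tau_{ag}$. Hence
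\[
x_{\tau_{ag}}=x_ax_{a^*}x_{\tau_g}.
\]
Let $\xi$ lie in the kernel $Z$ of $\pi:X\to L$. Applying this identity along a word for $\xi$, starting from $g=1$, gives $x_\tau=\xi\xi'x_\tau$ with $\xi'\in X'$. Thus $Z\subseteq X'$, so $Z$ commutes with $x_a$ and $y_a$ for all $a\in D\cap L$. Consequently $\xi\mapsto y_a\xi y_a^{-1}\xi^{-1}$ is a homomorphism from $X$ to the abelian group $Z$ that is trivial on $Z$. It factors through the perfect group $L$, so it is trivial.
\end{proof}

\section{Groups in characteristic two and alternating groups}\label{sec:even}

From now on, the exceptional groups are taken in their simply connected versions. In this section $q$ is even.

\begin{prop}\label{prop:even}
The following groups have a coherent class:
\begin{enumerate}
\item $\SL_n(q)$ and $\Omega^\pm_{2n}(q)$ for $n\ge4$, and $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$;
\item $\Sp_{2n}(q)$ for $n\ge3$, and $\SU_n(q)$ for $n\ge6$;
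\item $\Sp_4(q)$, $\SU_4(q)$, $\SU_5(q)$ and ${}^2F_4(q)$ for $q\ge8$.
\end{enumerate}
\end{prop}

\begin{proof}
\step1{The groups in (1).}
Let $C$ be the class of long root elements, and write $e_{ij}(s)$ for the elementary matrices. In $\SL_4(q)$, Lemma \ref{lem:square} applies to $e_{12}(s),e_{24}(t),e_{13}(s),e_{34}(t)$ for $s,t\neq0$. So elements of root groups at an angle of $120^\circ$ are linked, and $U_{12}\cup U_{23}\cup U_{31}$ is a clique. By Lemma \ref{lem:clique}, the transvections of the subgroup $\SL_3(q)$ form a clique.

In each group in (1), two long root groups $U_\alpha,U_\beta$ either commute or lie in a subgroup $\SL_3(q)\le\SL_4(q)$ generated by long root groups. Hence $C$ is a clique. It contains $e_{12}(1)$, $e_{13}(1)$ and their product. Note also that every involution of $\SL_4(q)$ is a product of commuting transvections, so all involutions of $\SL_4(q)$ form a clique.

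\step2{The groups in (2).}
Let $C$ be the class of transvections. Two non-commuting transvections lie in a naturally embedded $\Sp_6(q)$, so it suffices to treat this group. Its transvections are the maps $t_v:r\mapsto r+(r,v)v$. If $(v,w)=0$, then
\begin{equation}\label{eq:siegel}
t_vt_wt_{v+w}:r\mapsto r+(r,v)w+(r,w)v
\end{equation}
lies in $[C]$. The long root elements of a natural subgroup $\Omega_6^+(q)\cong\SL_4(q)$ have this form, so its involutions are a clique in $[C]$ by Step 1.

Now let $(v,w)\ne0$. Choose $u\ne0$ orthogonal to $v$ and $w$, and a quadratic form of plus type that polarizes to the symplectic form and has value $1$ on $u,v,w$. Then $t_ut_v$ and $t_ut_w$ are involutions of the corresponding $\Omega_6^+(q)$. So $\{t_u,t_ut_v,t_ut_w\}$ is a clique, and its closure contains $t_v$ and $t_w$. Finally, the $\F_2$-span of three independent pairwise orthogonal vectors gives seven commuting transvections with product $1$.

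\step3{The classical groups in (3).}
Let $C$ be the class of transvections again. Two non-commuting transvections lie in the group $L=\SL_2(q)$ of a hyperbolic plane, inside a natural $\Sp_4(q)$. The involution of $\Sp_4(q)$ that exchanges the hyperbolic pairs $e_1,f_1$ and $e_2,f_2$ is \eqref{eq:siegel} with $v=e_1+e_2$ and $w=f_1+f_2$. So Lemma \ref{lem:double} applies to $L$. A long root group contains three elements of $C$ with product $1$.

\step4{The groups ${}^2F_4(q)$.}
We use the following standard facts \cite{GLS,Mal}. The center of a Sylow $2$-subgroup is elementary abelian of order $q$, and its involutions lie in one class $C$. It has $(1+q)(1+q^3)(1+q^6)$ conjugates, which we call points. Each point is opposite to $q^{10}$ points. Two opposite points generate a root subgroup $L\cong\Sz(q)$ of rank one, which contains $q^2+1$ points, pairwise opposite. The group $L$ commutes with the Suzuki group of the orthogonal root. The two are exchanged by the reflection in the root halfway between them. This root is again of Suzuki type, so the reflection is represented by an element of $C$.

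By Lemma \ref{lem:double}, elements of opposite points are linked. Let $a,b\in C$ lie in arbitrary points $V,V'$. The groups $L$ through $V'$ partition the points opposite to $V'$ into blocks of size $q^2$. Fewer than $q^{10}/2$ points fail to be opposite to $V$, so some block contains two points opposite to $V$. Their union is a clique that is linked to $a$ and generates a Suzuki group containing $b$. By Lemma \ref{lem:clique}, $a$ is linked to $b$.
\end{proof}

\begin{prop}\label{prop:g2even}
Let $K$ be $G_2(q)$ or ${}^3D_4(q)$ with $q\geq8$, and let $D=\{a\in K:a^2=1\}$. Then $\Lambda(K,D)$ is a cover of $K$.
\end{prop}

\begin{proof}
There are two classes of involutions, represented by the long and the short root elements of $G_2(q)\le K$; see \cite{AS}. Let $C$ be the long class. A long root group contains three elements of $C$ with product $1$. So the proof of Corollary \ref{cor:cover} applies once we show that $C$ is a clique in $D$ and that the $x_c$ with $c\in C$ generate $\Lambda$.

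Let $\alpha,\beta$ be the short and the long simple root of $G_2(q)$, and put $Z=U_{3\alpha+2\beta}$ and $Q=U_\beta U_{\alpha+\beta}U_{2\alpha+\beta}U_{3\alpha+\beta}Z\le G_2(q)$. By the commutator relations, squaring induces the quadratic form $t_0t_3+t_1t_2$ on $Q/Z\cong\F_q^4$, with values in $Z$. We identify this space with $\F_q^2\otimes\F_q^2$, so that the singular vectors are the tensors $v\otimes w$.

Two non-commuting involutions of $Q$ span a hyperbolic plane. The perpendicular plane is also hyperbolic, and supplies the second dihedral group for Lemma \ref{lem:square}. Thus $D\cap Q$ is a clique. In particular elements of long root groups at $120^\circ$ are linked, and $C$ is a clique as in Step 1 above.

Let $X=\gen{x_a:a\in D\cap Q}$. Modulo the central subgroup $\{x_z:z\in Z\}$, the group $X$ is abelian, and $x_a$ depends only on the image $v\otimes w$ of $a$. It is additive in $v$ and in $w$, since involutions whose images share a tensor factor commute. So this quotient of $X$ is also a quotient of $\F_q^2\otimes_{\F_q}\F_q^2$. Hence $|X|\le q^5$, and $\pi:X\to Q$ is an isomorphism.

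The $U_\alpha$-conjugates of $U_\beta$ give the vectors $t(1,s,s^2,s^3)$, which generate $Q/Z$. So $Q$ is generated by $C\cap Q$, and $x_a\in\gen{x_c:c\in C}$ for all $a\in D\cap Q$. By conjugation this holds for all $a\in D$.
\end{proof}

\begin{prop}\label{prop:alt}
For $n\ge8$, the group $A_n$ is a binary solution group.
\end{prop}

\begin{proof}
Let $C$ be the class of double transpositions. Its closure contains all involutions. Any two elements of $C$ lie in a subgroup $A_8\cong\SL_4(2)$, so they are linked by Step 1 of Proposition \ref{prop:even}. The class contains the three involutions of a four-group, so $\Lambda(A_n,[C])$ is a cover of $A_n$. It is not the double cover, in which double transpositions lift to elements of order $4$.
\end{proof}

\section{Groups in odd characteristic}\label{sec:odd}

Every class that we prove to be coherent in this section contains the three involutions of a four-group, so only the clique property has to be checked. We state the first lemma in all characteristics for later use.

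\begin{lemma}\label{lem:sl3}
Let $K=\SL_3(q)$ and let $\Theta\le\F_q^\times$ have order prime to $3$. Let $T$ be the group of diagonal matrices in $K$ with entries in $\Theta$, and $\cA$ the set of its conjugates. Then $\Lambda(\cA)$ is finite. Moreover, if $q$ is odd, the unique class of involutions of $K$ is coherent.
\end{lemma}

\begin{proof}
We work in $\Lambda(\cA)\rtimes K$ and write $x(T)=\{x_t:t\in T\}$. Put $\alpha_{ij}(t)=t_i/t_j$. Any two non-proportional roots give an isomorphism $T\to\Theta^2$, since $3\nmid|\Theta|$. If $\alpha_{ij}(t)=1$, then $e_{ij}(c)$ commutes with $t$ and hence with $x_t$. So for $\lambda\in\Theta$ we can define
\[
e_{ij}(c,\lambda)=x_te_{ij}(c)x_t^{-1},\qquad\text{where }\alpha_{ij}(t)=\lambda .
\]
Let $\{i,j,k\}=\{1,2,3\}$. Conjugating the commutator relations of $K$ by a suitable $x_t$ shows that $e_{ij}(c,\lambda)$ commutes with all $e_{ik}(c',\lambda')$ and $e_{kj}(c',\lambda')$, and that
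\[
[e_{ik}(c,\lambda),e_{kj}(c',\lambda')]=e_{ij}(cc',\lambda\lambda').
\]
It follows that $e_{ij}(c,\lambda)$ also commutes with all $e_{ij}(c',\lambda')$. Therefore the elements $e_{ij}(\sum_\lambda c_\lambda[\lambda]):=\prod_\lambda e_{ij}(c_\lambda,\lambda)$ satisfy the Steinberg relations over the group ring $R=\F_q[\Theta]\cong\F_q^{|\Theta|}$.

The Steinberg group $\mathrm{St}_3$ commutes with finite products of rings, and $\mathrm{St}_3(\F_q)=\SL_3(q)$ by \cite[\S6]{Ste}. So these elements generate a finite group $P$. It contains $K$ and is normalized by $x(T)$. As $K$ and $x(T)$ generate $\Lambda(\cA)\rtimes K$, this group is finite.

Now let $q$ be odd and $\Theta=\{\pm1\}$. Then $\Lambda(\cA)=\Lambda(K,[C])$ for the class $C$ of involutions. We have $P=P_+P_-$, where the commuting subgroups $P_\pm$ come from the factors of $R$ in which $[-1]=\pm1$. Conjugation by $x_t$ multiplies the argument of $e_{ij}$ by $[\alpha_{ij}(t)]$, and conjugation by $t$ multiplies it by the scalar $\alpha_{ij}(t)$. So $x_t$ centralizes $P_+$ and $y_t$ centralizes $P_-$. Conjugating by $K\le P$, we find that all $x_b$ lie in $\gen{P_-,x_t:t\in T}$ and all $y_a$ lie in $\gen{P_+,y_t:t\in T}$. These two groups commute.
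\end{proof}

\begin{lemma}\label{lem:glue}
Let $\Psi$ be an irreducible simply laced root system of rank at least $2$. Let $E\subseteq D$ be a subgroup of $K$, and let $L_\alpha=L_{-\alpha}$, $\alpha\in\Psi$, be subgroups normalized by $E$, such that $L_\alpha E$ is generated by its set $\cC_\alpha$ of involutions. Suppose that for each subsystem of type $A_2$, any two of its three groups $L_\alpha$ generate the same group $H$, that $HE=H\times C_E(H)$, and that the involutions of $H$ form a single class of $H$, which meets $E$ and is a clique in $D$. Then $\bigcup_\alpha\cC_\alpha$ is a clique.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clique}, the involutions of each $HE$ form a clique. So $\cC_\alpha\cup\cC_\beta$ is a clique if $\alpha,\beta$ are not orthogonal.

Let $\alpha\perp\beta$. Some root $\gamma$ is orthogonal to neither. Indeed, take a shortest chain $\alpha,\gamma_1,\gamma_2,\dots,\beta$ in which neighbors are not orthogonal. If it had two inner terms, we could replace $\gamma_1,\gamma_2$ by the reflection of $\gamma_2$ in $\gamma_1$. The reflection $\gamma'$ of $\gamma$ in $\beta$ is not orthogonal to $\alpha$ either. So the clique $\cC_\gamma\cup\cC_{\gamma'}$ is linked to $\cC_\alpha$. It generates a group $HE$ containing $L_\beta$, and its closure contains all involutions of $HE$. By Lemma \ref{lem:clique}, $\cC_\beta$ is linked to $\cC_\alpha$.
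\end{proof}

\begin{prop}\label{prop:odd}
For every odd $q$, the following groups have a coherent class: $\SL_n(q)$ and $\Sp_{2n}(q)$ for $n\ge3$, $\SU_n(q)$ for $n\ge6$, the groups $\Omega_n(q)$ of any type for $n\ge7$, and $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$.
\end{prop}

\begin{proof}
\step1{The linear, symplectic and exceptional groups, and $\SU_6(q)$.}
The relative root system is simply laced, $C_n$ or $F_4$. Let $\Psi$ consist of all roots in the first case and of the short roots otherwise, and put $L_\alpha=\gen{U_\alpha,U_{-\alpha}}$. These groups generate $K$, because in the last two cases the long root groups are commutators of orthogonal short ones. Each subsystem $A_2$ of $\Psi$ gives a group $H\cong\SL_3(q)$, or $H\cong\SL_3(q^2)$ if $K$ is twisted.

The central involutions of the $L_\alpha$ lie in one class $C$ and generate an elementary abelian group $E$. Every element of $E$ acts on $H$ like a diagonal matrix of $H$ with entries $\pm1$, and these matrices lie in $E$. Hence $HE=H\times C_E(H)$. Some element of $E$ inverts $U_{\pm\alpha}$, so $L_\alpha E$ is generated by involutions. Lemmas \ref{lem:sl3} and \ref{lem:glue} give a clique in $[C]$ that generates $K$ and meets $C$. By Lemma \ref{lem:clique}, $C$ is coherent.

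\step2{The unitary groups.}
For a non-degenerate subspace $A$, let $r_A$ act as $-1$ on $A$ and as $1$ on $A^\perp$. Let $C$ consist of the $r_A$ with $\dim A=2$. In $\SU_6(q)$ this class has the same closure as the class of Step 1, where $\dim A=4$. So it is a clique there. For $r_A,r_B\in C$ in $\SU_n(q)$ we have $A+B=A\perp U$ with $\dim U\le2$. Every such $U$, degenerate or not, embeds in a non-degenerate unitary $4$-space. By Witt's theorem $A+B$ lies in a non-degenerate $6$-space, so $r_A$ and $r_B$ are linked.

\step3{The orthogonal groups.}
Let $C$ be the class of all $r_A$ where $A$ is a plane with an orthonormal basis. First consider a hyperbolic $6$-space $W$. The coherent class of $\SL_4(q)$ maps onto the class $C'$ of $\Omega(W)\cong\SL_4(q)/\{\pm1\}$ that consists of the $r_U$ for hyperbolic $4$-spaces $U$. These are the products $r_Ar_B$ with $r_A,r_B\in C\cap\Omega(W)$ and $A\perp B$. So $C'$ is a clique in $[C]$.

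Let $J(A)$ be the set of elements of $C'$ linked to $r_A$. If $A\perp B$, then $y_{r_A}=y_{r_B}y_{r_Ar_B}$ gives $J(A)=J(B)$. The stabilizer of $A$ is maximal in $\Omega(W)$ by \cite[Table 8.8]{BHR}; for $q=3$ note that $A$ is anisotropic. Hence the orthogonality graph on these planes is connected, and $J(A)$ does not depend on $A$. Since $r_Ar_B\in J(A)$, we get $J(A)=C'$. So $C'\cup\{r_A\}$ is a clique, and by Lemma \ref{lem:clique} so is $C\cap\Omega(W)$.

For arbitrary $r_A,r_B\in C$ write $A+B=A\perp U$. Unless $U$ is a totally singular plane, it embeds in every non-degenerate $4$-space. Then $A+B$ lies in a hyperbolic $6$-space by Witt's theorem, and $r_A,r_B$ are linked. In the remaining case, $n\ge7$ gives a non-singular vector $z\perp A+B$. Choose an orthogonal basis $v,w$ of $B$ whose vectors have the same norm as $z$. Then $r_B$ is the product of the commuting elements $r_{\gen{v,z}},r_{\gen{w,z}}\in C$, and both are linked to $r_A$ by the previous case.
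\end{proof}

For $\PSL_2(q)$ no smaller subgroup is available. We obtain a first relation by filling a quadrilateral with triangles, in the spirit of the domes of Glazyrin and Pak \cite{GP}.

\begin{prop}\label{prop:psl2}
For all sufficiently large odd $q$, the unique class of involutions of $K=\PSL_2(q)$ is coherent.
\end{prop}

\begin{proof}
The space $\F_q^4$ with the quadratic form $N(v)=\frac12v\cdot v$ is isometric to $(M_2(\F_q),\det)$. So every vector whose norm is a non-zero square defines an element of $K$. Two such elements $g,h$ come from orthogonal vectors if and only if $g^{-1}h$ is an involution. In that case we join them by an edge of weight $x_{g^{-1}h}$. The weight of a path is the ordered product of its edge weights. Closed triangles have weight $1$, by the defining relations of $\Lambda$.

\step1{A quadrilateral of weight $1$.}
Put $f_1=m^2+12m-12$ and $f_2=m^2+4m-4$. Call $m\in\F_q\setminus\{-2\}$ \emph{admissible} if
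\[
m-1,\qquad 2(2-m),\qquad 2m,\qquad f_1,\qquad 2f_2
\]
are non-zero squares. In characteristic at least $5$, these polynomials are squarefree and pairwise coprime. In characteristic $3$ we have $f_1=m^2$, and the other four are squarefree and pairwise coprime. By Weil's bound for character sums \cite[Theorem 5.41]{LN}, at least $q/32-O(\sqrt q)$ values are admissible.

For admissible $m$, choose $t,w$ with $2t^2=2-m$ and $w^2=m-1$, and set
\begin{align*}
v_1&=(0,\,1,\,1,\,0), & v_4&=(-4t,\ 2+m,\ 2-3m,\ -4tw),\\
v_2&=(w,\,0,\,0,\,-1), & v_5&=(0,\ w(2+m),\ w(6-m),\ t(4-2m)),\\
v_3&=(1,\,t,\,-t,\,w), & v_6&=(\tfrac12(m^2+6m-8),\ 0,\ t(4-2m),\ -w(6-m)).
\end{align*}
The norms of $v_1,\dots,v_6$ are $1$, $m/2$, $1$, $(m+2)^2$, $f_1$ and $(m+2)^2f_2/8$, all of them non-zero squares. For signs $\sigma,\tau$, let $v_i^{\sigma\tau}$ be obtained by multiplying the first coordinate by $\sigma$ and the second by $\tau$. We omit a sign that has no effect, and write $v_1^\tau,v_2^\sigma,v_5^\tau,v_6^\sigma$. Substitution shows that $v_i^{\sigma\tau}\perp v_j^{\sigma\tau}$ for
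\[
ij\in\{12,\,13,\,23,\,24,\,34,\,35,\,45,\,46,\,56\},
\]
and that $v_1^+\perp v_1^-$, $v_3^{+\tau}\perp v_3^{-\tau}$ and $v_4^{\sigma+}\perp v_4^{\sigma-}$.

Let $p_{\sigma\tau}$ be the weight of the path $v_6^\sigma,v_4^{\sigma\tau},v_3^{\sigma\tau},v_1^\tau$. All vertices of the path $v_6^+,v_4^{+\tau},v_3^{+\tau},v_3^{-\tau},v_4^{-\tau},v_6^-$ are adjacent to $v_5^\tau$, and its middle edge forms a triangle with $v_1^\tau$. So the path $v_6^+,v_5^\tau,v_6^-$ has weight $p_{+\tau}p_{-\tau}^{-1}$. Next, all vertices of the hexagon $v_4^{\sigma+},v_3^{\sigma+},v_1^+,v_1^-,v_3^{\sigma-},v_4^{\sigma-}$ are adjacent to $v_2^\sigma$, and $v_6^\sigma,v_4^{\sigma+},v_4^{\sigma-}$ is a triangle. So $p_{\sigma+}=p_{\sigma-}\xi$, where $\xi$ is the weight of the edge $v_1^-v_1^+$. Hence $p_{+\tau}p_{-\tau}^{-1}$ does not depend on $\tau$. This means that the quadrilateral $v_5^+,v_6^+,v_5^-,v_6^-$ has weight $1$.

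\step2{Many linked pairs.}
After a left translation the four vertices are $1,a,g,ah$, where $a$ and $ah$ are involutions that invert $g$. Step 1 says that $x_ax_{ag}=x_{ah}x_{ahg}$. Up to sign, the numbers $\frac12\tr g$ and $\frac12\tr h$ are
\[
\frac{v_5^+\cdot v_5^-}{v_5\cdot v_5}=1-\frac{(m-1)(m+2)^2}{f_1},\qquad
\frac{v_6^+\cdot v_6^-}{v_6\cdot v_6}=1-\frac{2(m^2+6m-8)^2}{(m+2)^2f_2}.
\]
These rational functions of $m$ have degree at most $4$. Neither is constant: the first has a pole at infinity, and $f_2$ is not a constant times a square. The integers $q\pm1$ have $q^{o(1)}$ divisors, so only $q^{0.8+o(1)}$ traces belong to elements that are unipotent or have order at most $q^{0.8}$. We can therefore choose $m$ such that $g$ and $h$ are semisimple of order greater than $q^{0.8}$. They commute, so they lie in the cyclic group $T=C_K(g)$ of order $(q\pm1)/2$. Thus $T_0=\gen g\cap\gen h$ has order greater than $q^{0.6}$.

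Put $\phi(s)=x_{as}$ for $s\in T$. The centralizer of $T$ in $\PGL_2(q)$ acts transitively on $aT$ by conjugation. Hence
\begin{equation}\label{eq:rect}
\phi(s)\phi(sg)=\phi(sh)\phi(sgh)\qquad\text{for all }s\in T.
\end{equation}
This condition persists when $h$ is replaced by a power. It is symmetric in $g$ and $h$, because each $\phi(s)$ has order $2$. So it holds with both $g$ and $h$ replaced by any $k\in T_0$. Taking $s=1$ gives $x_{ak}x_ax_{ak}=x_{ak^2}$, so $a$ and $ak$ are linked.

\step3{A generating clique.}
The involutions of $K$ correspond to the pairs $\pm v$ of unit vectors in the space of traceless matrices. This space has an orthonormal basis, and $\PGL_2(q)$ acts on it as $\mathrm{SO}_3(q)$. Let $\Sigma$ be the set of values $\pm\frac12\tr k$ for generators $k$ of $T_0$, so that $|\Sigma|\geq q^{0.6-o(1)}$. By Step 2 and Witt's theorem, two unit vectors with inner product in $\Sigma$ are linked.

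For the quadratic character $\chi$ and $I,J\subseteq\F_q$, Vinogradov's inequality states that $|\sum_{i\in I,j\in J}\chi(i+j)|\le\sqrt{q|I||J|}$. Apply it to $I=\{1-c^2:c\in\Sigma\}$ and $J=\{-c^2:c\in\Sigma\}$. For large $q$ we get $c_1,c_2\in\Sigma$ and $c_3\ne0$ with $c_1^2+c_2^2+c_3^2=1$. The linearly independent vectors $(1,0,0)$, $(0,1,0)$ and $(c_1,c_2,c_3)$ then form a clique.

The product of the third involution with either of the others has order $|T_0|>q^{0.6}$. So the three do not lie in a subfield subgroup, or in $A_4$, $S_4$ or $A_5$. They do not lie in a Borel subgroup or in the normalizer of a torus either, since the non-central involutions of such a group lie in a plane. By Dickson's list they generate $K$, and Lemma \ref{lem:clique} finishes the proof.
\end{proof}

\begin{prop}\label{prop:low}
For all sufficiently large odd $q$, the groups $\SU_3(q)$, $\SU_4(q)$, $\SU_5(q)$, $\Omega_5(q)$, ${}^2G_2(q)$, $G_2(q)$ and ${}^3D_4(q)$ have a coherent class.
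\end{prop}

\begin{proof}
In Steps 1, 3 and 4, the group $K$ has a single class of involutions.

\step1{The group $\SU_3(q)$.}
The involutions correspond to the $q^2(q^2-q+1)$ non-isotropic points. Those of $H=\Omega_3(q)\cong\PSL_2(q)$ form a clique by Proposition \ref{prop:psl2}. Let $v,w$ be unit vectors with $(v,w)^{q+1}=c^2$ for some $c\in\F_q\setminus\{0,\pm1\}$. After rescaling, $(v,w)=c$. By Witt's theorem the two involutions are then conjugate into $H$ under $\mathrm{GU}_3(q)$, so they are linked. For fixed $v$, each value of $c^2$ accounts for $q(q^2-1)$ points $w$. So every involution is linked to a proportion at least $\frac12-o(1)$ of all involutions.

The group $N_K(H)=Z(K)\times\mathrm{SO}_3(q)$ contains only $q^2$ involutions. By averaging, some involution $b\notin N_K(H)$ is linked to at least a third of the involutions of $H$. These generate $H$, since its proper subgroups have $O(q)$ involutions. The only maximal subgroup containing $H$ is $N_K(H)$, by \cite[Tables 8.5, 8.6]{BHR}. So adding $b$ gives a clique that generates $K$.

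\step2{The groups $\SU_4(q)$, $\SU_5(q)$ and $\Omega_5(q)$.}
Take an orthonormal basis $e_1,\dots,e_n$. Let $E$ be the group of even sign changes and $C$ the class of a double sign change. Let $\Psi=A_{n-1}$, and let $L_{ij}$ be the group $\SU_2(q)$ or $\Omega_2(q)$ of the plane $\gen{e_i,e_j}$. Lemma \ref{lem:glue} applies, with $H$ the group $\SU_3(q)$ or $\Omega_3(q)$ on three coordinates, by Step 1 and Proposition \ref{prop:psl2}.

The resulting clique generates $K$. To see this, let $K_l$ be the group on the first $l\ge3$ coordinates. Together with the group $H$ on the coordinates $l-1,l,l+1$, it moves $e_{l+1}$ to every unit vector of $\gen{e_1,\dots,e_{l+1}}$ whose last coordinate does not have norm $1$. These are more than half of the unit vectors, and $K_l$ is the stabilizer of $e_{l+1}$. So the two groups generate $K_{l+1}$.

\step3{The group ${}^2G_2(q)$.}
The centralizer of an involution $e$ is a maximal subgroup $\gen e\times\PSL_2(q)$. Its involutions form a clique by Proposition \ref{prop:psl2} and Lemma \ref{lem:clique}. Let $\gen{e_1,e_2,e_3}\cong\Z_2^3$ be a Sylow subgroup, and let $\cC$ be the set of involutions that commute with at least two of the $e_i$. Any two of them centralize a common $e_i$, so $\cC$ is a clique. The image of $\gen{\cC}\cap C_K(e_i)$ in $\PSL_2(q)$ contains the centralizers of two different involutions, which are different maximal subgroups. So $\gen\cC$ contains every $C_K(e_i)$ and equals $K$.

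\step4{The groups $G_2(q)$ and ${}^3D_4(q)$.}
The groups $U_\alpha$ with $\alpha$ long generate $H\cong\SL_3(q)$, which has trivial Schur multiplier. By Lemma \ref{lem:sl3} and Corollary \ref{cor:cover}, there is a unique homomorphism $s_H:H\to\Lambda$ with $s_H(a)=x_a$ for all involutions $a\in H$. The same holds for the conjugates of $H$, and
\begin{equation}\label{eq:equi}
s_{gHg^{-1}}(ghg^{-1})=g\,s_H(h)\,g^{-1}\qquad(g\in K,\ h\in H).
\end{equation}

Fix a long root $\alpha$ and $1\neq u\in U_\alpha$. We claim that $C_K(u)$ centralizes $s_H(u)$. Let $L=\gen{U_{\pm\alpha}}$, and let $M=\gen{U_{\pm\beta}}$ for the short root $\beta\perp\alpha$. Then $M$ is $\SL_2(q)$ or $\SL_2(q^3)$, it commutes with $L$, and the two share their central involution $z$. We have $C_K(u)=QM$, where $Q$ is the unipotent radical of $N_K(U_\alpha)$.

Let $\{1,z,a,az\}$ be the diagonal four-group of $H$. Both $a$ and $az$ invert $u$, so $s_H(u)=x_ax_{au}=x_{az}x_{azu}$. Hence $s_H(u)$ is centralized by $C_Q(a)$ and $C_Q(az)$. By \eqref{eq:equi} it is also centralized by $C_Q(z)=U_\alpha$. These three groups generate $Q$, since $|Q|$ is odd.

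Put $j=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The involution $a$ acts on both $L$ and $M$ like $j$. So we may write the elements of $LM\gen a$ as Kronecker products, with $a=j\otimes j$. The involutions $a$ and $a'=jw\otimes j$ lie in $H$, commute with the involution $e=w\otimes w$, and have product $l=w\otimes1\in L$. Choose $n\in M$ with $njn^{-1}=jw$. Then $ae$ and $a'e$ lie in $L\,nan^{-1}\subseteq nHn^{-1}$, and
\[
s_H(l)=x_ax_{a'}=x_{ae}x_{a'e}=s_{nHn^{-1}}(l)=n\,s_H(l)\,n^{-1}.
\]
Conjugating by $L$, which is the normal closure of $l$, shows that $n$ centralizes $s_H(L)$. So does the diagonal torus of $M$, by \eqref{eq:equi}, since it normalizes $H$. This torus and its conjugate under $n$ have no common eigenvector, so they generate $M$ by Dickson's list. This proves the claim.

We can now define $s(gug^{-1})=g\,s_H(u)\,g^{-1}$ on all long root elements. This map agrees with $s_{H'}$ on the transvections of every conjugate $H'$ of $H$. Any two long root elements $u',u''$ are transvections of a common $H'$, so conjugation by $u'$ and by $s(u')$ agree on $s(u'')$. The elements $s(u'')$ generate $\Lambda$, because every involution lies in some $H'$. Hence $h$ and $s_H(h)$ act in the same way on $\Lambda$ for all $h\in H$. For $h=a$ this says that $a$ is linked to every involution.
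\end{proof}

\section{Graphs whose quantum automorphism group is the dual of a quasisimple group}\label{sec:main}

We first deal with the four exceptional families.

\begin{prop}\label{prop:neg}
Let $S$ be a simple group from \eqref{eq:four}. Then no finite binary solution group maps onto $S$. If $S$ is $\PSL_2(2^k)$ or $\Sz(2^k)$, then $\qut(G)$ is infinite whenever $\widehat S\subseteq\qut(G)$.
\end{prop}

\begin{proof}
Let $D=\{a\in S:a^2=1\}$. A homomorphism $\varphi$ from a binary solution group to $S$ lifts to $\Lambda=\Lambda(S,D)$, by sending $x_i$ to $x_{\varphi(x_i)}$. For the first claim it therefore suffices to show that the finite subgroups of $\Lambda$ are abelian. In $\PSL_2(2^k)$, $\Sz(2^k)$ and $\PSU_3(2^k)$, commuting is an equivalence relation on the involutions. So $\Lambda$ is a free product of abelian groups, and its finite subgroups are conjugate into the factors.

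In $\PSL_3(2^k)$ the involutions are the elations of the projective plane, and two of them commute if and only if they share their center or their axis. So $\Lambda$ is the amalgam of the groups $U_p$ and $U_l$ of elations with center $p$ or axis $l$, along the groups $U_p\cap U_l$ for $p\in l$. This is the fundamental group of a simple complex of groups over a cone, with one triangle for each chain $1<U_p\cap U_l<U$, where $U\in\{U_p,U_l\}$.

Give each triangle the Euclidean angles $\pi/6,\pi/2,\pi/3$, in this order. The links in the local developments are the subdivided incidence graph of the projective plane, a complete bipartite graph, and the incidence graph of an affine plane. Their girths are $12$, $4$ and $6$, so the complex of groups is non-positively curved. By \cite[Theorem II.12.28]{BH}, $\Lambda$ acts on a complete CAT(0) complex whose point stabilizers are conjugates of the local groups, which are abelian. Every finite subgroup fixes a point \cite[Corollary II.2.8]{BH}. This proves the first claim.

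In $\PSL_2(2^k)$ and $\Sz(2^k)$, the Sylow $2$-subgroups and the maximal cyclic subgroups of odd order intersect trivially in pairs, and every abelian subgroup lies in one of them. So for every family $\cA$, the map $\pi:\Lambda(\cA)\to S$ factors through the free product of these proper subgroups. If $\Lambda(\cA)$ is finite, then $\pi$ is not onto. Now apply Lemma \ref{lem:closure}.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $q_0$ with the following property. Let $S$ be a finite simple group that is alternating of degree at least $8$, of Lie type of rank at least $3$, or of Lie type over $\F_q$ with $q\ge q_0$. Then the following are equivalent:
\begin{enumerate}
\item some cover $\Gamma$ of $S$ is a binary solution group;
\item $S$ is a quotient of a finite binary solution group;
\item $S$ is not $\PSL_2(2^k)$, $\Sz(2^k)$, $\PSL_3(2^k)$ or $\PSU_3(2^k)$.
\end{enumerate}
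If these hold, there is a connected uncolored graph $G$ with trivial automorphism group and $\qut(G)\cong\widehat\Gamma$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{prop:neg}. Assume (3). The alternating groups are covered by Proposition \ref{prop:alt}. Every other $S$ is the central quotient of a group in Propositions \ref{prop:even}, \ref{prop:g2even}, \ref{prop:odd}, \ref{prop:psl2} or \ref{prop:low}, and the groups of rank at least $3$ appear there for all $q$. Together with Corollary \ref{cor:cover} this gives (1). The graph comes from Theorem \ref{thm:duals}. Its automorphisms are the characters of $C^*(\Gamma)$, and there is only one since $\Gamma$ is perfect.
\end{proof}

\begin{remark}
The proof identifies $\Gamma$ whenever $S$ has no exceptional Schur multiplier. It is $A_n$, $\PSL_2(q)$, one of $\SL_n(q)$, $\SU_n(q)$, $\Sp_{2n}(q)$ with $n\ge3$, a group $\Omega_n(q)$ with $n=5$ or $n\ge7$, or a simply connected exceptional group. Indeed, the only proper covers of these groups are the double covers of $A_n$, and of $\PSL_2(q)$ and $\Omega_n(q)$ for odd $q$. In those, the elements of the coherent class lift to elements of order $4$.

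Passing to a cover cannot be avoided. For $q\equiv1\pmod 6$, the Schur multiplier of $\PSL_6(q)$ has order $6$. By Corollary \ref{cor:mult}, its dual is not the quantum automorphism group of any graph.
\end{remark}

\begin{cor}
For $n\ge5$, the dual of $A_n$ is the quantum automorphism group of a graph if and only if $n\ge8$. In particular, every finite group embeds in a finite simple group whose dual is the quantum automorphism group of a graph.
\end{cor}

\begin{proof}
For $n\ge8$ use Proposition \ref{prop:alt} and Theorem \ref{thm:duals}. The groups $A_6$ and $A_7$ have Schur multiplier of order $6$, so Corollary \ref{cor:mult} excludes them. Proposition \ref{prop:neg} excludes $A_5\cong\PSL_2(4)$.
\end{proof}

\begin{cor}
Let $S$ be as in Theorem \ref{thm:main}, with $q_0\geq8$, and suppose that $S$ is not $\PSU_3(2^k)$. Then $\widehat S$ is a quantum subgroup of a finite quantum automorphism group of a graph if and only if $S$ is not $\PSL_2(2^k)$ or $\Sz(2^k)$.
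\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:neg}, only $S=\PSL_3(q)$ with $q=2^k\ge8$ remains. Here $q-1\equiv7\pmod8$ is not a power of $3$, so Lemma \ref{lem:sl3} applies with some $\Theta\ne1$. The finite solution group $\Lambda(\cA)$ then maps onto $S$, and Theorem \ref{thm:duals} provides the graph.
\end{proof}

\end{document}
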